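\documentclass[onecolumn,aps,prd,nofootinbib,amsmath,amssymb,notitlepage]{revtex4-1}
\usepackage{hyperref}
\allowdisplaybreaks
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Convergent Deflection Angle of the Reissner--Nordstr\"om Black Bounce in Plasma and Dark Matter Media at All Frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the exact bending angle of the charged black bounce in plasma and dark matter media by expanding the light ray about a Kepler hyperbola. Every term of the resulting series is an elementary function of the impact parameter $b$, and the sum through order $N$ reproduces the weak field expansion through $b^{-N}$. For $|Q|\le m$ and any bounce parameter, we prove that the terms are nonnegative and that the series converges for every scattered ray, with explicit lower and upper bounds at each order. This holds in a homogeneous plasma at every frequency above the cutoff, with additional $1/\rho$ and $1/\rho^2$ density components of any strength ($\rho$ is the areal radius), and in a dispersive dark matter medium. The series also shows that, at every scattering impact parameter, the angle increases with the bounce parameter, the homogeneous plasma density and the dark matter dispersion, and decreases with the charge. Finally, we find the exact convergence range of the usual power series in $1/b$ in a homogeneous plasma. Near the cutoff that series diverges on an interval of scattered rays, where the new series still converges. The results carry over to massive particles of any speed.
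\end{abstract}

\maketitle

\section{Introduction}

General relativity predicts black holes (BHs), and it also predicts singularities inside them. Regular BH models keep the horizon and remove the singularity. One of the simplest is the black bounce of Simpson and Visser \cite{SV}, in which a single length $a$ replaces the center by a sphere of minimal area. Franzin et al.\ \cite{Franzin} applied this construction to the Reissner--Nordstr\"om (RN) solution and obtained a family of charged regular BHs and traversable wormholes.

Gravitational lensing can distinguish such objects from ordinary BHs. Gibbons and Werner \cite{GW} expressed the bending angle through the Gauss--Bonnet theorem, and Crisnejo and Gallo \cite{CG} extended their method to a plasma. Guo and Miao \cite{GM} and Zhang and Xie \cite{ZX} studied lensing by the charged black bounce in vacuum. Javed, Atique, Pantig and \"Ovg\"un \cite{JAPO} added a homogeneous plasma and a dark matter (DM) medium. They integrated the optical curvature outside a straight line and kept finitely many terms, to first order in the mass and in the plasma density.

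Higher orders have since become available. He et al.\ \cite{He} reached third order for massive particles in the uncharged black bounce. Li, Li and Jia \cite{LLJ} generated the power series in $1/b$ for a general static spherical metric in a homogeneous plasma, displayed it through fourth order and tested it numerically. Convergence of the power series was examined numerically by Jia \cite{Jia}. It was determined analytically for the vacuum Schwarzschild and RN metrics by Sasaki and Suzuki \cite{SS} and Sasaki \cite{Sasaki}. Pantig and \"Ovg\"un \cite{PO1} related the large orders of the Schwarzschild series to the photon sphere and noted that complex singularities may intervene in other geometries.

There are also expansions that are not power series. Amore and Arceo \cite{AA} expanded about an adjustable reference potential. Recently, Pantig and \"Ovg\"un \cite{PO2} found a positive series with a uniform error bound for vacuum Schwarzschild rays. Both methods take the turning point as input. In post-Newtonian theory the scattering angle is expanded about the Newtonian hyperbola by means of finite part integrals, which gives rational functions and arctangents order by order \cite{DS,BD}. Arctangents also appear at an intermediate stage of Ref.~\cite{LLJ}. We borrow the idea of the hyperbolic reference orbit from the post-Newtonian literature. We know of no earlier proof that an expansion of this kind converges for all scattering orbits.

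The aim of this paper is a formula that is explicit in $b$, contains the weak field expansion to all orders, and is valid for every scattered ray at every frequency. Our main result is the series \eqref{series}, together with the enclosure \eqref{enclosure}. It is proved for a class of static spherical lenses that contains the charged black bounce with $|Q|\le m$ in both media of Ref.~\cite{JAPO}. We also prove that the ordinary power series cannot serve this purpose, however many of its terms are known.

The paper is arranged as follows. Section~\ref{sec2} describes the spacetime and its rays. In Section~\ref{sec3} we derive the series, its error bound and a comparison principle. Sections~\ref{sec4} and \ref{sec5} treat the plasma and the DM medium. Section~\ref{sec6} determines the convergence range of the power series, and Section~\ref{sec7} summarizes the results. We set $G=c=1$, use the signature $(-,+,+,+)$, and write $[u^k]F$ for the coefficient of $u^k$ in $F$.

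\section{Charged Black Bounce Spacetime and Its Light Rays}\label{sec2}

The line element is \cite{Franzin}
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+\rho^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad
f=1-\frac{2m}{\rho}+\frac{Q^2}{\rho^2},\qquad \rho^2=r^2+a^2,
\end{equation}
with mass $m>0$, charge $Q$ and bounce parameter $a\ge0$. We assume $|Q|\le m$ unless stated otherwise, and put
\[
u=1/\rho,\qquad \Delta=m^2-Q^2,\qquad \rho_\pm=m\pm\sqrt\Delta .
\]
The geometry is a BH for $a<\rho_+$, a one-way wormhole for $a=\rho_+$ and a traversable wormhole for $a>\rho_+$. In each case the exterior is $0<u<u_*$, where $u_*=1/\max(a,\rho_+)$.

Since $f=(1-mu)^2-\Delta u^2$, we have
\begin{equation}\label{expand}
\frac1f=\sum_{i\ge0}\frac{\Delta^iu^{2i}}{(1-mu)^{2i+2}}\equiv\sum_{k\ge0}y_ku^k,\qquad
\frac1{\sqrt f}=\sum_{i\ge0}\binom{2i}{i}\frac{\Delta^iu^{2i}}{4^i(1-mu)^{2i+1}} .
\end{equation}
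The Taylor coefficients of both functions are therefore positive and nondecreasing in $\Delta$. In particular $y_k\ge(k+1)m^k$, and
\[
y_1=2m,\qquad y_2=4m^2-Q^2,\qquad y_3=8m^3-4mQ^2,\qquad y_4=16m^4-12m^2Q^2+Q^4 .
\]

Consider a static spherical medium with refractive index $n$. The index is evaluated at the local frequency $\omega/\sqrt f$, where $\omega$ is the frequency at infinity. Equatorial rays follow from Synge's Hamiltonian \cite{Synge,Tsupko},
\begin{equation}
H=\tfrac12\left(fp_r^2+L^2u^2-\frac{n^2\omega^2}{f}\right)=0 .
\end{equation}
The impact parameter is $b=L/(n_\infty\omega)>0$. Using $d\phi/dr=Lu^2/(fp_r)$ and $|dr|=|du|/(u^2\sqrt{1-a^2u^2})$, we obtain the bending angle
\begin{equation}\label{angle}
\alpha+\pi=2b\int_0^{u_0}\frac{g(u)\,du}{\sqrt{P(u)-b^2u^2}},\qquad
P=\frac{n^2}{n_\infty^2f},\qquad g=\frac1{\sqrt{f\,(1-a^2u^2)}} .
\end{equation}
Here $u_0$ is the first positive zero of $P-b^2u^2$. We separate the Kepler part of $P$ by writing
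\begin{equation}\label{split}
P(u)=1+2\mu u+u^2U(u),\qquad U=\sum_{k\ge0}U_ku^k,\qquad g=\sum_{k\ge0}g_ku^k .
\end{equation}
The first coefficients of $g$ are $g_0=1$, $g_1=m$ and $g_2=(3m^2-Q^2+a^2)/2$.

We call the lens \emph{positive} if $g$ and $U$ are analytic in $|u|<u_*$ and
\begin{equation}\label{pos}
g_k\ge0,\qquad U_k\ge0\qquad\text{for all }k\ge1 .
\end{equation}
No sign is imposed on $\mu$ or $U_0$. By Eq.~\eqref{expand}, the condition on $g$ holds for every $a$. The condition on $U$ is checked in Sections~\ref{sec4} and \ref{sec5}.

For a positive lens, $P/u^2=\rho^2+2\mu\rho+U(1/\rho)$ is strictly convex in $\rho$ and tends to infinity with $\rho$. Define
\begin{equation}\label{bc}
b_c^2=\inf_{0<u<u_*}\frac{P(u)}{u^2}.
\end{equation}
By convexity, a ray has a simple turning point in the exterior exactly when $b^2>b_c^2$. We call such rays \emph{scattered}. In a dense inhomogeneous plasma the infimum may be negative, and then every ray is scattered.

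In the media considered below, $P$ is rational and tends to $+\infty$ as $u\uparrow1/\rho_+$. The infimum is then reached at a point $u_c\le u_*$, which is either a photon sphere or the throat of a traversable wormhole. If $b_c^2>0$, the function $(1-a^2u^2)(P-b_c^2u^2)$ has a zero of order at least two at $u_c$ in both cases. Fatou's lemma applied to Eq.~\eqref{angle} gives
\begin{equation}\label{blow}
\alpha\to\infty\qquad\text{as }b\downarrow b_c .
\end{equation}

\section{Deflection Angle as a Series about the Kepler Hyperbola}\label{sec3}

\subsection{Elementary Kernels}

Let $x$ and $\mu$ be real numbers such that $R=\sqrt{x+\mu^2}$ is real and $R>\max(\mu,0)$. The Kepler hyperbola is $\rho=R\cosh\xi-\mu$, and its moments are
\begin{equation}\label{J}
J_k(x,\mu)=\int_0^\infty\frac{d\xi}{(R\cosh\xi-\mu)^{k+1}}
=\int_0^{1/(R-\mu)}\frac{u^k\,du}{\sqrt{1+2\mu u-xu^2}},\qquad
J_k^{(j)}=\frac{(-\partial_x)^jJ_k}{j!}.
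\end{equation}
Direct integration gives
\begin{equation}
J_0=\frac1{\sqrt x}\left(\frac\pi2+\arctan\frac\mu{\sqrt x}\right)\quad(x>0),\qquad
J_0=\frac1{\sqrt{-x}}\artanh\frac{\sqrt{-x}}{|\mu|}\quad(x<0),
\end{equation}
where the second case occurs only for $\mu<0$. Differentiating $J_0$, and integrating the derivative of $u^{k-1}\sqrt{1+2\mu u-xu^2}$, we find
\begin{equation}\label{rec}
2xJ_0^{(1)}=J_0+\frac{\mu}{R^2},\qquad xJ_1=1+\mu J_0,\qquad
kxJ_k=(2k-1)\mu J_{k-1}+(k-1)J_{k-2}\quad(k\ge2).
\end{equation}
Thus every $J_k^{(j)}$ is a rational function plus a rational multiple of $J_0$. The values at $x=0$ follow by continuity.

We need two sign properties. Put $D=R\cosh\xi-\mu>0$. The integrand of $J_k(x-\epsilon,\mu)$ is
\[
\left[D-\left(R-\sqrt{R^2-\epsilon}\right)\cosh\xi\right]^{-k-1}.
\]
The coefficient of $\epsilon^j$ in $R-\sqrt{R^2-\epsilon}$ is positive for every $j\ge1$. Hence the integrand has positive Taylor coefficients in $\epsilon$, and
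\begin{equation}\label{sign1}
J_k^{(j)}>0\qquad(j,k\ge0).
\end{equation}

Next, at fixed $x$ we have $R\,\partial_\mu J_k=(k+1)\int_0^\infty(R-\mu\cosh\xi)D^{-k-2}d\xi$. For $k\ge1$ we also have $-2R\,\partial_xJ_{k-1}=k\int_0^\infty\cosh\xi\,D^{-k-1}d\xi$. Integrating the identity
\[
\frac{d}{d\xi}\frac{\sinh\xi}{D^{k+1}}=(k+1)\frac{R-\mu\cosh\xi}{D^{k+2}}-k\frac{\cosh\xi}{D^{k+1}}
\]
gives $\partial_\mu J_0=1/R^2$ and $\partial_\mu J_k=-2\partial_xJ_{k-1}$ for $k\ge1$. Therefore
\begin{equation}\label{sign2}
\partial_\mu J_0>0,\qquad \partial_\mu J_k^{(j)}=2(j+1)J_{k-1}^{(j+1)}>0\qquad(k\ge1).
\end{equation}

\subsection{The Series and Its Error Bound}

We first allow real coefficients of any sign, assuming only that $g$ and $U$ are analytic in $|u|<u_*$. Introduce the majorants
\[
\hat g(u)=\sum_{k\ge0}|g_k|u^k,\qquad \hat U(u)=U_0+\sum_{k\ge1}|U_k|u^k .
\]
Suppose that some $\tau\in(0,u_*)$ satisfies
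\begin{equation}\label{tau}
b^2\tau^2>1+2\mu\tau+\tau^2\hat U(\tau).
\end{equation}
This inequality says that $\hat S=[b^2+\mu^2-\hat U(\tau)]^{1/2}$ is real and exceeds $|\mu+1/\tau|$. Consequently
\begin{equation}\label{q}
q=\frac1{\tau(\hat S-\mu)}\in(0,1).
\end{equation}

For $|u|\le\tau$ and $\xi\ge0$, define
\begin{equation}
S(u)=\sqrt{b^2+\mu^2-U(u)},\qquad \psi_\xi(u)=\frac1{S(u)\cosh\xi-\mu},
\end{equation}
with the principal root. We have $\operatorname{Re}S^2\ge\hat S^2>0$. Since $\operatorname{Re}\sqrt z\ge\sqrt{\operatorname{Re}z}$ in the right half plane, it follows that $\operatorname{Re}S\ge\hat S$. Thus $\psi_\xi$ is analytic on the closed disc, and
\begin{equation}\label{psibound}
|\psi_\xi(u)|\le\frac1{\hat S\cosh\xi-\mu}\le q\tau .
\end{equation}

By Rouch\'e's theorem, $u-\psi_\xi(u)$ has exactly one zero $u(\xi)$ in the disc, and this zero is simple. The function is negative at $u=0$ and positive at $u=\tau$. Hence $0<u(\xi)<\tau$ and $1-\psi_\xi'>0$ at the zero, where the prime denotes $\partial_u$. The zero satisfies $1/u+\mu=S\cosh\xi$, which gives
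\begin{equation}\label{change}
P-b^2u^2=u^2\left[\left(\frac1u+\mu\right)^2-S^2\right]=u^2S^2\sinh^2\xi,\qquad
(1-\psi_\xi')\frac{du}{d\xi}=-u^2S\sinh\xi .
\end{equation}
So $u(\xi)$ decreases strictly, and by Eq.~\eqref{psibound} it tends to zero as $\xi\to\infty$. The function $P-b^2u^2$ is positive for $0<u<u(0)$ and vanishes at $u(0)$. Therefore $u(0)=u_0$, and $\xi$ parametrizes one half of the true ray. Substituting Eq.~\eqref{change} into Eq.~\eqref{angle}, we obtain
\begin{equation}\label{xiform}
\alpha+\pi=2b\int_0^\infty\left.\frac{u\,g(u)}{1-\psi_\xi'(u)}\right|_{u=u(\xi)}d\xi .
\end{equation}

The integrand is a residue. Expanding a geometric series on the circle $|u|=\tau$, as in the classical proof of Lagrange's inversion theorem \cite{WW}, gives
\begin{equation}\label{lagrange}
\left.\frac{u\,g}{1-\psi_\xi'}\right|_{u(\xi)}
=\frac1{2\pi i}\oint_{|u|=\tau}\frac{g\,\psi_\xi}{u-\psi_\xi}\,du
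=\sum_{k\ge0}\frac1{2\pi i}\oint_{|u|=\tau}\frac{g\,\psi_\xi^{k+1}}{u^{k+1}}\,du .
\end{equation}
By Eq.~\eqref{psibound}, the $k$th term is bounded in modulus by $\hat g(\tau)q^k/(\hat S\cosh\xi-\mu)$. This bound is summable in $k$ and integrable in $\xi$. We may therefore exchange the $\xi$ integral with the sum and with the contour integral. Now $\int_0^\infty\psi_\xi^{k+1}d\xi=J_k(b^2-U(u),\mu)$, where Eq.~\eqref{J} is continued to complex $x$. We arrive at the following result.

\medskip\noindent\textbf{Result 1.} \emph{If Eq.~\eqref{tau} holds, the bending angle is given by the absolutely convergent series}
\begin{equation}\label{series}
\boxed{\;\alpha=-\pi+\sum_{k=0}^\infty T_k,\qquad
T_k=2b\sum_{j=0}^kJ_k^{(j)}(b^2-U_0,\mu)\;[u^k]\Big\{g\,(U-U_0)^j\Big\}.\;}
\end{equation}
\emph{The partial sum $\alpha_N=-\pi+\sum_{k\le N}T_k$ satisfies}
\begin{equation}\label{error}
|\alpha-\alpha_N|\le E_N\equiv2b\,\hat g(\tau)\,J_0\big(b^2-\hat U(\tau),\mu\big)\,\frac{q^{N+1}}{1-q}.
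\end{equation}
\emph{For a positive lens, Eq.~\eqref{tau} can be satisfied for every scattered ray. In that case all $T_k\ge0$, and}
\begin{equation}\label{enclosure}
\alpha_N\le\alpha\le\alpha_N+E_N .
\end{equation}

\medskip
To obtain the form of $T_k$, we expanded $J_k(b^2-U,\mu)$ in powers of $U-U_0=O(u)$, so only $j\le k$ contribute. Equation~\eqref{error} is the integrated sum of the bounds for $k>N$. For a positive lens, $\hat g=g$ and $\hat U=U$, so Eq.~\eqref{tau} reads $b^2>P(\tau)/\tau^2$. By Eq.~\eqref{bc}, such a $\tau$ exists exactly when $b^2>b_c^2$. Finally, $T_k\ge0$ follows from Eqs.~\eqref{pos} and \eqref{sign1}. This completes the proof.

The convergence range is the largest possible. For a positive lens, Eq.~\eqref{sign1} shows that $T_k/b$ is nonincreasing in $b$. If $0<b\le b_c$ and the terms are defined, then $\sum_kT_k(b)/b\ge(\alpha(b')+\pi)/b'$ for all $b'>b_c$. In our media the sum is then infinite by Eq.~\eqref{blow}.

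For fixed $\tau$ and $b\to\infty$, we have $q\sim1/(b\tau)$ and $bJ_0\to\pi/2$. Hence $E_N=O(b^{-N-1})$, and $\alpha_N$ contains the complete weak field expansion through order $b^{-N}$. If $u_c<u_*$, the single choice $\tau=u_c$ serves for all scattered rays. For example, in vacuum with $Q=0$ and $a<3m$, it gives
\[
\tau=\frac1{3m},\qquad q=\frac{3m}{\sqrt{b^2-11m^2}-m},
\]
which is less than one for all $b>3\sqrt3\,m$.

The derivation used only the form of Eq.~\eqref{angle}. It therefore applies to any asymptotically flat metric $-f\,dt^2+g^2d\rho^2+\rho^2d\Omega^2$ with the stated analyticity. It also covers finite distances. The azimuth between the turning point and a point $u_S$ is $b$ times the integral of the series \eqref{lagrange} over $0\le\xi\le\xi_S$, where $\cosh\xi_S=(1/u_S+\mu)/S(u_S)$. Its truncation error is at most $E_N/2$.

\subsection{Comparison of Two Lenses}

The polynomials $[u^k]\{g(U-U_0)^j\}$ have nonnegative coefficients in the variables $g_i$ and $U_i$ with $i\ge1$. By Eqs.~\eqref{sign1} and \eqref{sign2}, each kernel in Eq.~\eqref{series} increases strictly with $U_0$ and with $\mu$. Lowering $U_0$ or $\mu$ keeps the kernel inside its domain, which is $\{x>0\}\cup\{\mu<0,\ x>-\mu^2\}$. Summing over $k$ gives a comparison principle.

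\medskip\noindent\textbf{Result 2.} \emph{Let two positive lenses satisfy $\mu\le\tilde\mu$, $U_k\le\tilde U_k$ and $g_k\le\tilde g_k$ for all $k\ge0$. If a ray with impact parameter $b$ is scattered by the second lens, it is scattered by the first, and $\alpha(b)\le\tilde\alpha(b)$. Equality holds only if all the coefficients agree.}

\medskip
The statement on scattering holds because $u_*$ is the radius of convergence of $g$, so $u_*\ge\tilde u_*$, and because $P\le\tilde P$ for $0<u<\tilde u_*$. For strictness, a difference in $\mu$ or $U_0$ changes $T_0$. For $k\ge1$, a difference in $g_k$ or $U_k$ changes the $j=0$ or $j=1$ part of $T_k$.

Rescaling $u\to u/b$ in Eq.~\eqref{angle} shows that $\alpha$ depends only on $\mu/b$, $U_k/b^{k+2}$ and $g_k/b^k$. Hence, for a positive lens with $\mu>0$ and $U_0\ge0$, the angle is strictly decreasing in $b$.

\section{Deflection Angle in a Plasma Medium}\label{sec4}

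For a cold nonmagnetized plasma, $n^2=1-f\omega_e^2/\omega^2$. We take
\begin{equation}
\frac{\omega_e^2}{\omega^2}=\delta+\sum_{k\ge1}\frac{\eta_k}{\rho^k},\qquad 0\le\delta<1,\qquad v^2\equiv n_\infty^2=1-\delta,
\end{equation}
where the sum is finite. The homogeneous plasma of Ref.~\cite{JAPO} has all $\eta_k=0$. Its rays coincide with the orbits of a massive particle of asymptotic speed $v$ \cite{KL}. Equation~\eqref{split} becomes
\begin{equation}\label{plasma}
\mu=\frac{2m-\eta_1}{2v^2},\qquad U_k=\frac{y_{k+2}-\eta_{k+2}}{v^2}.
\end{equation}
The lens is therefore positive exactly when $\eta_k\le y_k$ for all $k\ge3$. There is no restriction on $a$, $\delta$, $\eta_1$ or $\eta_2$. In particular, Eqs.~\eqref{series} and \eqref{enclosure} hold for every scattered ray in a homogeneous plasma at any frequency above the cutoff. They continue to hold when a $1/\rho$ component and an isothermal $1/\rho^2$ component of any density are added.

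To display the first terms, put
\begin{equation}
B^2=b^2-\frac{4m^2-Q^2-\eta_2}{v^2},\qquad \kappa=\frac\mu B,\qquad I=\frac\pi2+\arctan\kappa .
\end{equation}
We take $B^2>0$, which is automatic for scattered rays when $\mu\ge0$. Equations~\eqref{rec} and \eqref{series} give
\begin{align}
T_0&=\frac{2b}{B}\,I,\label{T0}\\
T_1&=\frac{2mb}{B^2}(1+\kappa I)+\frac{bU_1}{B^4}\left[3\kappa I+\frac{2+3\kappa^2}{1+\kappa^2}\right],\\
T_2&=\frac{b\,(3m^2-Q^2+a^2)}{2B^3}\Big[(1+3\kappa^2)I+3\kappa\Big]
+\frac{b\,(mU_1+U_2)}{2B^5}\left[(3+15\kappa^2)I+\frac{\kappa(13+15\kappa^2)}{1+\kappa^2}\right]\nonumber\\
&\quad+\frac{bU_1^2}{8B^7}\left[(15+105\kappa^2)I+\frac{\kappa(81+190\kappa^2+105\kappa^4)}{(1+\kappa^2)^2}\right].\label{T2}
\end{align}
Setting $a=0$ gives the RN angle, and setting $a=Q=0$ gives the Schwarzschild angle.

\medskip\noindent\textbf{Weak field limit.}
For a homogeneous plasma, write $w=1/v^2$. We expand Eqs.~\eqref{T0}--\eqref{T2} and add the leading part $4g_3/(3b^3)$ of $T_3$, where $g_3=m(5m^2-3Q^2+a^2)/2$. This yields
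\begin{align}\label{weak}
\alpha&=\frac{2m(1+w)}{b}+\frac{\pi}{4b^2}\Big[3m^2(1+4w)-Q^2(1+2w)+a^2\Big]\nonumber\\
&\quad+\frac{2m}{3b^3}\Big[m^2(5+45w+15w^2-w^3)-3Q^2(1+6w+w^2)+a^2(1+3w)\Big]+O(b^{-4}).
\end{align}
For $a=0$ this agrees with Eq.~(44) of Ref.~\cite{LLJ}.

The terms of Ref.~\cite{JAPO} that are linear in a single one of $m$, $Q^2$ and $a^2$ are also recovered, but the mixed terms differ. To first order in $\delta$, Eq.~\eqref{weak} gives
\[
-16(1+\delta)\frac{mQ^2}{b^3}+\left(\frac83+2\delta\right)\frac{ma^2}{b^3},
\]
whereas the coefficients in Ref.~\cite{JAPO} are $-\tfrac83+2\delta$ and $-\tfrac83-\tfrac43\delta$. The straight line used there omits the displacement of the ray, which contributes at these orders. In particular, the $ma^2$ correction is positive.

\medskip\noindent\textbf{Dependence on the parameters.}
By Eq.~\eqref{expand}, the coefficients $g_k$ are nondecreasing in $a$, and both $g_k$ and $U_k$ are nonincreasing in $|Q|$. Result~2 then shows that the exact angle increases strictly with $a$ and decreases strictly with $|Q|$ and with each $\eta_k$. These statements hold at fixed $b$ whenever the lenses are positive and the rays are scattered.

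In a homogeneous plasma, $\mu$ and all $U_k$ are positive multiples of $1/(1-\delta)$. The angle therefore increases strictly with $\delta$. It also decreases strictly from $\infty$ to $0$ as $b$ runs from $b_c$ to $\infty$, so each positive angle is produced by exactly one impact parameter. For vacuum RN rays the decrease with charge was shown in Ref.~\cite{Sasaki}.

\medskip\noindent\textbf{Overcharged case.}
For $|Q|>m$ the lens is no longer positive, but the first part of Result~1 applies with $u_*=1/\max(a,|Q|)$. Here $f=(1-\rho_+u)(1-\rho_-u)$ with $|\rho_\pm|=|Q|$. The Taylor coefficients of $1/f$ and $1/\sqrt f$ are thus bounded in modulus by those of $(1-|Q|u)^{-2}$ and $(1-|Q|u)^{-1}$.

In a homogeneous plasma, Eqs.~\eqref{series} and \eqref{error} therefore hold for every $b$ that is scattered by the extremal black bounce with mass $|Q|$ and the same $a$ and $\delta$. In vacuum with $a\le2|Q|$, this range is $b>4|Q|$.

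\section{Deflection Angle in a Dark Matter Medium}\label{sec5}

Reference~\cite{JAPO} uses Latimer's refractive index $n=1+\beta A_0+A_2\omega^2$ \cite{Latimer}, in which $\beta\propto\omega^{-2}$, $A_0\le0$ and $A_2\ge0$. If this index is held at its asymptotic value, it cancels from $P$ and the angle equals the vacuum angle, as Tsupko showed for any constant index \cite{Tsupko}. A homogeneous medium affects the angle only through the gravitational shift of the frequency. Evaluating the index at $\omega/\sqrt f$ gives
\begin{equation}
n=1-\sigma f+\frac\gamma f,\qquad n_\infty=1-\sigma+\gamma,
\end{equation}
where $\sigma=-\beta A_0$ and $\gamma=A_2\omega^2$ are the values at infinity. We adopt this dispersion law along the whole ray and assume $0\le\sigma<1$ and $\gamma\ge0$.

Squaring $n$ and rearranging, we find
\begin{equation}\label{dm}
n_\infty^2\left(P-\frac1f\right)=\gamma^2\left(\frac1{f^3}-\frac1f\right)+2\gamma\left(\frac1{f^2}-\frac1f\right)+2\sigma(1-\sigma)\left(\frac1f-1\right)+\sigma^2\left(\frac1f+f-2\right).
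\end{equation}
The first three brackets on the right have nonnegative Taylor coefficients, because $1/f-1$ does. The last bracket equals $4m^2u^2+\sum_{k\ge3}y_ku^k$. Thus every coefficient of $P$ is at least its vacuum value $y_k$, and the lens is positive.

It follows that Eqs.~\eqref{series} and \eqref{enclosure} hold for every scattered ray in the DM medium. The first terms are Eqs.~\eqref{T0}--\eqref{T2}, with $B^2=b^2-U_0$, $U_k=[u^{k+2}]P$ and
\begin{equation}
\mu=m\left[1+\frac{2(\sigma+\gamma)}{n_\infty}\right].
\end{equation}
Their weak field limit is
\begin{equation}
\alpha=\frac{4m}{b}\left(1+\frac{\sigma+\gamma}{n_\infty}\right)+\frac{\pi}{4b^2}\Big(3m^2-Q^2+a^2+4m\mu+2U_0\Big)+O(b^{-3}).
\end{equation}
By Result~2, the exact angle is strictly larger than in vacuum for every scattered ray, unless $\sigma=\gamma=0$. Each bracket in Eq.~\eqref{dm} has coefficients that are nondecreasing in $\Delta$. So the angle again increases with $a$ and decreases with $|Q|$ and $b$.

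\section{Convergence Range of the Power Series}\label{sec6}

We now return to the homogeneous plasma with $|Q|\le m$, where $P=1+(1/f-1)/v^2$, and ask where the expansion \eqref{weak} converges when it is continued to all orders.

For large $b$, use $z=u/\sqrt P$ as the integration variable in Eq.~\eqref{angle}, so that the turning point is $z=1/b$. The residue formula gives $(g/\sqrt P)\,du/dz=\sum_\ell G_\ell z^\ell$ with $G_\ell=[u^\ell]\{gP^{\ell/2}\}$. Integrating term by term,
\begin{equation}\label{power}
\alpha+\pi=\sum_{\ell\ge0}\frac{c_\ell}{b^\ell},\qquad c_\ell=2G_\ell\int_0^{\pi/2}\sin^\ell\chi\,d\chi .
\end{equation}
Formulas of this type are known in post-Minkowskian scattering \cite{KP,BCD}. The series converges for $b>b_*$ and diverges for $b<b_*$, where $b_*=\limsup|G_\ell|^{1/\ell}$.

We first show that $b_*\ge b_c$. The turning point is simple for $b>b_c$, so rescaling the integration range in Eq.~\eqref{angle} to $[0,1]$ shows that $\alpha$ is real analytic there. If $b_*<b_c$, the sum of the series would equal $\alpha+\pi$ on $(b_c,\infty)$ and would remain bounded as $b\downarrow b_c$. This contradicts Eq.~\eqref{blow}.

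A second scale comes from the negative $u$ axis. For $s>0$,
\begin{equation}\label{bK}
-P(-s)=\frac{Y(s)}{v^2}-1,\qquad Y(s)=\frac{2ms+Q^2s^2}{1+2ms+Q^2s^2},\qquad
b_K^2\equiv\sup_{s>0}\frac{-P(-s)}{s^2}.
\end{equation}
The function $Y$ increases from $0$ to $1$ and obeys $Y\le2ms$, so $b_K\le m/v^2$. In vacuum $b_K=0$. For $\delta>0$, let $s_0$ solve $Y(s_0)=v^2$. The supremum is then positive and is attained beyond $s_0$. For $s\ge u_c$ we have
\begin{equation}\label{far}
\frac{-P(-s)}{s^2}<\frac{2m}{v^2u_c}<\frac{P(u_c)}{u_c^2}=b_c^2 .
\end{equation}
So if $b_K>b_c$, the supremum is attained at a point below $u_c$.

The zeros of $P$ solve $f=1/\delta$, and there are none in vacuum. For $\delta>0$, one zero is $u=-s_0$. If $Q\ne0$ there is one more, which is positive and exceeds $1/\rho_+$, because $f<1$ on $(0,1/\rho_+]$. Choose $\tau<u_c$ with $\tau\ne s_0$. The function $gP^{\ell/2}$ is analytic in $|u|\le\tau$, except for a cut along $[-\tau,-s_0]$ when $\ell$ is odd and $\tau>s_0$. In that case Cauchy's formula gives
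\begin{equation}\label{cut}
G_\ell=C_\ell\pm\frac1\pi\int_{s_0}^\tau g(-s)\left[\frac{-P(-s)}{s^2}\right]^{\ell/2}\frac{ds}s,\qquad
|C_\ell|\le g(\tau)\left[\frac{P(\tau)}{\tau^2}\right]^{\ell/2},
\end{equation}
and otherwise $G_\ell=C_\ell$. Here $C_\ell$ is the integral over the circle $|u|=\tau$. Its bound uses the nonnegativity of the coefficients of $g$ and $P$.

Letting $\tau\uparrow u_c$ in the resulting estimate gives $b_*\le\max(b_c,b_K)$. Now suppose $b_K>b_c$. Choose $\tau$ so close to $u_c$ that $P(\tau)/\tau^2<b_K^2$ and that the maximum in Eq.~\eqref{bK} lies below $\tau$. Since $g(-s)>0$, the $\ell$th root of the integral in Eq.~\eqref{cut} tends to $b_K$. The circle term is exponentially smaller, so $b_*=b_K$.

It remains to compare the two scales. The quantity $v^2b_c^2=\inf_u(v^2+1/f-1)/u^2$ is continuous and nondecreasing in $v^2$, and it lies between two positive constants. The quantity $v^2b_K^2=\sup_s(Y-v^2)/s^2$ is continuous and strictly decreasing. It is at most $1/s_0^2$, so it tends to zero as $v\to1$. Taking $s=v^2/m$ shows that $b_K\sim m/v^2$ as $v\to0$. The two quantities therefore cross exactly once.

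\medskip\noindent\textbf{Result 3.} \emph{For $|Q|\le m$ and a homogeneous plasma, $b_*=\max(b_c,b_K)$. There is a unique $\delta_*\in(0,1)$, depending on $Q/m$ and $a/m$, such that the power series converges for all scattered rays if $\delta\le\delta_*$. If $\delta>\delta_*$, it diverges for $b_c<b<b_K$, and $b_K/b_c\to\infty$ as $\delta\to1$.}

\medskip
The scale $b_K$ does not depend on $a$, while $b_c$ is nondecreasing in $a$ and exceeds $a$. Hence $\delta_*$ is nondecreasing in $a$, and $\delta_*\ge1-m/a$.

For $Q=0$ and $a\le3m$, both $\lambda=v^2b_c^2/(4m^2)$ and $\lambda=-v^2b_K^2/(4m^2)$ are stationary values of $(1-\delta f)/[f(1-f)^2]$. The discriminant of the corresponding cubic in $f$ vanishes at these values, which gives
\[
4v^2\lambda^2-(8\delta^2-36\delta+27)\lambda-4\delta^3=0 .
\]
The two roots are opposite at $\delta_*=3(3-\sqrt3)/4\approx0.951$, which corresponds to $v\approx0.22$.

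The scale $b_K\sim m/v^2$ reflects the branch points of the Newtonian angle $2\arctan[m/(bv^2)]$. The series \eqref{series} avoids them because it keeps the arctangent unexpanded. Indeed, let $v\to0$ with $bv^2$ and $\tau$ fixed. Then Eq.~\eqref{q} gives $q=O(v^2)$, and $E_N=O(v^{2N+2})$. If $bv^2<m$, the power series diverges for small $v$, while the new series converges faster as $v$ decreases.

\section{Conclusion}\label{sec7}

We have expressed the bending angle of the charged black bounce as the series \eqref{series}, whose terms are elementary in the impact parameter and do not require the turning point. For $|Q|\le m$ and every bounce parameter, the terms are nonnegative and the series converges for all scattered rays. Each truncation encloses the exact angle through Eq.~\eqref{enclosure}. This covers a homogeneous plasma at all frequencies above the cutoff, added $1/\rho$ and $1/\rho^2$ plasma components, the DM medium and massive particles. The RN and Schwarzschild angles follow by setting $a=0$ and $a=Q=0$.

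The same series fixes the direction of each effect beyond the weak field limit. The bounce parameter, the homogeneous plasma and the DM dispersion increase the angle, and the charge decreases it. The weak field limit corrects the $mQ^2$ and $ma^2$ terms of Ref.~\cite{JAPO}. We have also found the exact convergence range of the power series in a homogeneous plasma, and it excludes some scattered rays when $\delta>\delta_*$.

The results have three limitations. First, the convergence is not uniform as $b\downarrow b_c$, where $q\to1$. For vacuum Schwarzschild rays very close to the photon sphere, the uniformly convergent series of Ref.~\cite{PO2} is better suited. Second, for $|Q|>m$, or when $\eta_k>y_k$ for some $k\ge3$, we have only the sufficient condition \eqref{tau}. Third, plasma profiles with noninteger powers are not covered. Extending the positive series to such profiles and to rotating black bounces remains open.

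\end{document}
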